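\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{stmaryrd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\enc}{\mathsf{enc}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\open}{\mathrm{open}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\nil}{\mathsf{nil}}

\title{Earliest answering of all MSO queries\\ over streamed trees in optimal space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An earliest query answering algorithm reads a tree as a stream of tags and prints each answer at the first moment when the rest of the stream cannot invalidate it. Gienieczko, Mu\~noz, Murlak, and Paperman achieved this for unary queries in monadic second-order logic (MSO) with constant update time, constant delay, and $O(c+d)$ registers of $\Theta(\log n)$ bits. Here $n$ is the length of the stream, $d$ is the current depth, and $c$ is the current number of candidate nodes. We extend their theorem to all MSO queries, with any number of free first-order and set variables and with delay linear in the size of each answer. At the same time we reduce the space to $O(\log n+d+\log\binom nc)$ bits, and we show that this bound is optimal already for one unary query. We also show that, when space is unrestricted, the best update time for a deterministic automaton with state set $Q$ is $2^{\Theta(|Q|)}$, where the lower bound assumes the Strong Exponential Time Hypothesis.
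\end{abstract}

\section{Introduction}\label{sec:intro}

Large XML and JSON documents are often queried in one pass, without ever being stored as trees. Whether a node belongs to an answer may depend on tags that come much later, so a streaming engine has to buffer \emph{candidate} nodes. Earliest query answering~\cite{GNT09} asks it to wait no longer than the query forces it to: an answer is printed when it becomes certain, and a node is forgotten when no future output can mention it.

Gienieczko, Mu\~noz, Murlak, and Paperman~\cite{GMMP26} recently showed that this costs only constant time per tag for every MSO query with one free first-order variable. Their algorithm spends a constant number of registers on each of the $c$ current candidates and on each of the $d$ open tags.

This leaves two gaps. The first concerns {\bf the class of queries}. Consider the query that selects the pairs $(x,y)$ such that $x$ is an ancestor of $y$, provided that the last leaf is labeled $a$. Here $c$ nodes can form $\Theta(c^2)$ undecided pairs, and with set variables there can be $2^c$ undecided answers. These must be stored in a shared form, from which a single tag may force us to remove a large part. The second gap concerns {\bf space}. On a stream of $n$ tags, $c+d$ registers can amount to $\Theta(n\log n)$ bits, although the whole document takes only $O(n)$ bits.

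\paragraph{Our contribution}
We close both gaps with one algorithm. It performs {\bf earliest query answering for every MSO query, with constant update time, output-linear delay, and $O(\log n+d+\log\binom nc)$ bits of space} (Theorem~\ref{thm:main}). Up to a factor depending on the query, this is the space needed to write down the current position, the labels of the open tags, and the bare set of candidates. The bound is optimal (Theorem~\ref{thm:space}). As in~\cite{GMMP26}, it counts the memory reachable after each tag. When the free variables are first-order, we obtain the corresponding bound on peak memory without assuming a garbage collector.

We also address the question, raised in~\cite{GMMP26}, of how the update time must depend on the automaton. Their operations range over up to $2^{\Theta(|Q|\log|Q|)}$ colors. We show that update time $2^{O(|Q|)}$ is possible, and that $2^{o(|Q|)}$ would refute the Strong Exponential Time Hypothesis (Theorem~\ref{thm:time}). This upper bound comes from a simpler algorithm, for which we claim no space bound.

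\paragraph{Structure of the paper}
Section~\ref{sec:prelim} fixes the setting and states the results. Section~\ref{sec:warmup} derives recurrences that solve the problem if space is ignored. Section~\ref{sec:main} gives the main algorithm in terms of two data structures, which are implemented in Sections~\ref{sec:archive} and~\ref{sec:terms}. Section~\ref{sec:lower} proves the lower bounds. We discuss earlier work in Section~\ref{sec:related} and open questions in Section~\ref{sec:concl}.

\section{Preliminaries and problem statement}\label{sec:prelim}

\paragraph{Forests and encodings}
Forests are ordered, unranked, and labeled by a finite alphabet $\Sigma$. A nonempty forest has the form $a(G)\cdot H$, and its encoding is $a\langle\,\enc(G)\,\rangle\,\enc(H)$. The empty forest $\varepsilon$ is encoded by the empty word. We read an encoding as a sequence of opening tags $a\langle$ and closing tags $\rangle$. The input has $n$ tags, and a node is identified with the position of its opening tag. A forest $F$ \emph{agrees} with every prefix $w$ of $\enc(F)$. Such a prefix factors uniquely as
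\[
w=s_0s_1\cdots s_d,\qquad s_0=\enc(B_0),\qquad s_j=a_j\langle\,\enc(B_j)\quad(j\ge1),
\]
where the $B_j$ are forests. We call $s_j$ the \emph{segment of level $j$} and put $\mathsf{depth}(w)=d$.

\paragraph{MSO queries}
Let $\varphi$ be an MSO formula with a set $\Var$ of free first-order and set variables. A \emph{mark} is a subset of $\Var$. An \emph{assignment} $\mu$ is a set of pairs $(v,m)$ with distinct nodes $v$ and nonempty marks $m$. The mark lists the variables that equal or contain $v$. We write $\sem\varphi(F)$ for the set of assignments that satisfy $\varphi$ in $F$, called \emph{answers}. The \emph{marked forest} $F[\mu]$ over $\Sigma\times2^{\Var}$ adds to each label the mark of its node, which is empty for nodes outside $\mu$. Marked prefixes $w[\mu]$ are defined in the same way. For sets of assignments on disjoint sets of nodes, let $A\otimes B=\{\mu\cup\nu\mid\mu\in A,\nu\in B\}$. The symbol $\sqcup$ denotes a union of disjoint sets.

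\paragraph{Automata model}
We use the deterministic automata of~\cite{GMMP26}, given by states $Q$, a state $\init$, a set $\mathsf{Final}\subseteq Q$, and a transition function $\delta$. For a marked label $\gamma$, put $\delta(\gamma(G)\cdot H)=\delta(\gamma,\delta(G),\delta(H))$, and let $\delta(\varepsilon)=\init$. From $\varphi$ one can compute an automaton such that $\mu\in\sem\varphi(F)$ iff $\delta(F[\mu])\in\mathsf{Final}$~\cite{TW68}. A marked forest $B$ induces a map $\widehat B:Q\to Q$. It is the identity for $B=\varepsilon$, and $\widehat B(q)=\delta(\gamma,\delta(G),\widehat H(q))$ for $B=\gamma(G)\cdot H$. Thus $\delta(B\cdot B')=\widehat B(\delta(B'))$.

\paragraph{Earliest query answering}
Let $w$ be a prefix.
\begin{itemize}
\item An assignment is \emph{definite} for $w$ if it is an answer in every forest that agrees with $w$. In particular, it mentions only nodes of $w$.
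\item An assignment is \emph{pending} for $w$ if it is the restriction to the nodes of $w$ of some $\nu\in\sem\varphi(F)$, where $F$ agrees with $w$ and $\nu$ is not definite for $w$.
\item A node is a \emph{candidate} if it occurs in a pending assignment. The set of candidates is $\mathsf{Cands}(\varphi,w)$.
\end{itemize}
An answer is \emph{due} after the shortest prefix for which it is definite. If there is no such prefix, it is due at the end-of-stream flag $\mathsf{end}$. An \emph{earliest algorithm} prints each answer exactly once, when it is due. For unary queries, definite answers and candidates are exactly those of~\cite{GMMP26}. With set variables, an assignment can be both definite and pending, since it may extend to further answers.

\paragraph{Model of computation}
We use a RAM with registers of a known length $\Theta(\log n)$. Arithmetic, bitwise operations, shifts, and computing the binary length of a number (see~\cite{FW93}) take constant time. Each tag, and the flag $\mathsf{end}$, triggers an \emph{update phase} followed by an \emph{enumeration phase}. There is also an enumeration phase for the empty prefix. The \emph{update time} is the worst-case length of an update phase. The delay is \emph{output-linear} if an enumeration phase spends $O(|\mu|+1)$ steps on each successive answer $\mu$ and then stops in $O(1)$ steps. If all free variables are first-order, this is constant delay. Following~\cite{GMMP26}, the \emph{instantaneous space} is the memory reachable from the root registers at the end of an enumeration phase. We measure it in bits, counting every reachable register in full.

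We can now state the results. Let
\[
\sigma(w)=\log n+\mathsf{depth}(w)+\log\binom{n}{|\mathsf{Cands}(\varphi,w)|}.
\]

\begin{theorem}[Main result]\label{thm:main}
For every MSO formula $\varphi$ one can construct an earliest algorithm that has
\begin{itemize}
\item constant update time,
\item output-linear delay,
\item instantaneous space $O(\sigma(w))$ bits after each prefix $w$.
\end{itemize}
If all free variables are first-order, the algorithm can also be run without garbage collection, so that up to the end of the enumeration phase for $w$ it touches only the first $O(\max_{w'}\sigma(w'))$ bits of memory, where $w'$ ranges over the prefixes of $w$. All constants depend only on $\varphi$ and $\Sigma$.
\end{theorem}

Since $\log\binom nc\le c\log n$, this contains the main theorem of~\cite{GMMP26} in data complexity. There the number of registers per candidate is independent of the query. No such independence is possible for our bound: selecting the nodes labeled like the last leaf requires $\Omega(n\log|\Sigma|)$ bits on forests of one-node trees, while $\log\binom nc\le n$.

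\begin{theorem}\label{thm:space}
There is a unary query with the following property. For all even $n$, all $1\le c\le n/10$, and all $0\le d\le n/10$, every deterministic streaming algorithm for the query, earliest or not, uses $\Omega(\sigma(w))$ bits after some prefix $w$, with $c$ candidates and depth $d$, of an input of length $n$.
\end{theorem}

\begin{theorem}\label{thm:time}
Let the query be given by an automaton with state set $Q$.
\begin{enumerate}
\item[(a)] There is an earliest algorithm with update time $2^{O(|Q|+|\Var|)}$ and output-linear delay, after preprocessing polynomial in the automaton. (Registers are assumed long enough to address the memory used.)
\item[(b)] Unless the Strong Exponential Time Hypothesis (SETH) fails, there is no $\epsilon>0$ for which an earliest algorithm for unary queries has preprocessing time, update time, and delay bounded by $2^{o(|Q|)}|\Sigma|^{O(1)}n^{1-\epsilon}$.
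\end{enumerate}
\end{theorem}

\section{Warmup: ignoring space}\label{sec:warmup}

We first describe the finite information that determines whether an assignment is definite or pending. It is a variant of the safe states of~\cite{GNT09} and of the ``above'' function of~\cite{GMMP26}, with one more bit for marks that lie in the future.

A completion of a marked prefix $u$ of depth $d$ has the form
\[
u\;\enc(F_d)\,\rangle\,\enc(F_{d-1})\cdots\rangle\,\enc(F_0),
\]
where the $F_j$ are marked forests. Its state is computed from $u$, from $F_0,\dots,F_{d-1}$, and from $q=\delta(F_d)$, and this computation makes sense for every $q\in Q$. The \emph{view} of $u$ is the set of all triples $(q,e,f)\in Q\times\{0,1\}^2$ obtained by choosing $q$ and $F_0,\dots,F_{d-1}$. The bit $e$ tells whether the chosen forests contain a nonempty mark, and $f$ tells whether the resulting state is final. Let $V$ be the set of all $16^{|Q|}$ subsets of $Q\times\{0,1\}^2$. The view of an assignment $\mu$ on $w$ is the view of $w[\mu]$.

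Let $Q^0$ be the set of states of forests whose marks are all empty, and let $Q^1$ be the set of states of the other marked forests. Both are computed in polynomial time by a fixpoint iteration.

\begin{lemma}\label{lem:views}
The view of the empty prefix is $\alpha_0=\{(q,0,[q\in\mathsf{Final}])\mid q\in Q\}$. If $u$ has view $\alpha$ and $\delta(G)=r$, then $u\,\gamma\langle$ and $u\,\gamma\langle\,\enc(G)\,\rangle$ have the respective views
\begin{align*}
\open_\gamma(\alpha)&=\{(q,e\vee e',f)\mid(\delta(\gamma,q,q'),e,f)\in\alpha\text{ for some }q'\in Q^{e'}\},\\
\app_{\gamma,r}(\alpha)&=\{(q,e,f)\mid(\delta(\gamma,r,q),e,f)\in\alpha\}.
\end{align*}
Let $\mathrm{Res}(\alpha)=\{(e\vee e',f)\mid(q,e,f)\in\alpha,\ q\in Q^{e'}\}$. An assignment with view $\alpha$ is definite iff $(0,0)\notin\mathrm{Res}(\alpha)$. It is pending iff $\mathrm{Res}(\alpha)$ contains $(1,1)$ or contains both $(0,0)$ and $(0,1)$.
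\end{lemma}

\begin{proof}
A completion of $u\,\gamma\langle$ is a completion of $u$ with $F_d=\gamma(H)\cdot H'$. Taking $q=\delta(H)$ and $q'=\delta(H')$ gives the first formula. The second corresponds to $F_d=\gamma(G)\cdot H$ and $q=\delta(H)$. The set $\mathrm{Res}(\alpha)$ records, for each completion, whether it adds a nonempty mark and whether it is accepted. The last two claims now restate the definitions.
\end{proof}

We therefore call views \emph{definite} and \emph{pending} as well.

\paragraph{Grouping assignments}
Let $w=s_0\cdots s_d$ be the current prefix. Let $U_j(\alpha)$ be the set of assignments on $s_0\cdots s_j$ with view $\alpha$. Put $U_{-1}(\alpha_0)=\{\emptyset\}$, and let $U_{-1}$ be empty on other views. A marked segment $\gamma\langle\,\enc(B)$ acts on views by $\open_\gamma$ followed by one $\app$ for each tree of $B$. At level $0$ we omit $\open_\gamma$ and use a dummy label $\gamma=\$$.

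A \emph{type} is a tuple $\tau=(\alpha,\alpha',\gamma,q,p)$ of two views, a marked label, and two states. We write $\out(\tau)=\alpha'$. If $U_{j-1}(\alpha)$ is empty, let $S_j(\tau)$ be empty. Otherwise, let $S_j(\tau)$ be the set of assignments on $s_j$ for which the marked segment sends $\alpha$ to $\alpha'$, has open label $\gamma$, and has a forest $B$ with $\widehat B(q)=p$. Define a $V\times V$ matrix $M_j$ by the first equation below. The second follows because an assignment determines all its intermediate views.
\begin{equation}\label{eq:M}
\begin{aligned}
M_j(\alpha,\alpha')&=\textstyle\bigsqcup_{\gamma,p}S_j(\alpha,\alpha',\gamma,\init,p),\\
U_j(\alpha')&=\textstyle\bigsqcup_{\alpha}U_{j-1}(\alpha)\otimes M_j(\alpha,\alpha').
\end{aligned}
\end{equation}
So $U_j$ is row $\alpha_0$ of the matrix product $M_0\cdots M_j$ over $(\sqcup,\otimes)$, and the other rows are empty.

\paragraph{Recurrences}
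Initially $S_0(\alpha_0,\alpha_0,\$,q,q)=\{\emptyset\}$ for all $q$, and the other entries are empty. The empty assignment is due if $\alpha_0$ is definite.

Suppose that the next tag is $a\langle$, at position $i$. Let $N(\emptyset)=\{\emptyset\}$, and let $N(m)=\{\{(i,m)\}\}$ for nonempty marks $m$. The nonempty entries of the new level are
\begin{equation}\label{eq:open}
S_{d+1}(\alpha,\open_{(a,m)}(\alpha),(a,m),q,q)=N(m)\qquad\text{for }U_d(\alpha)\ne\emptyset.
\end{equation}
The answers that are due form the set
\begin{equation}\label{eq:opendue}
\textstyle\bigsqcup U_d(\alpha)\otimes N(m),
\end{equation}
taken over all $\alpha,m$ such that $\open_{(a,m)}(\alpha)$ is definite, except those where $m=\emptyset$ and $\alpha$ is already definite.

Suppose that the next tag is $\rangle$. Level $d$ disappears, and the segment of level $d-1$ becomes $s_{d-1}s_d\rangle$. Its new set for the type $(\alpha,\beta,\gamma,q,p)$ is
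\begin{equation}\label{eq:close}
\textstyle\bigsqcup S_{d-1}(\alpha,\alpha',\gamma,\delta(\gamma',r,q),p)\otimes S_d(\alpha',\alpha'',\gamma',\init,r),
\end{equation}
taken over all $\alpha',\alpha'',\gamma',r$ with $\app_{\gamma',r}(\alpha')=\beta$. Indeed, appending a tree $\gamma'(G)$ with $\delta(G)=r$ to $B$ replaces $\widehat B(q)$ by $\widehat B(\delta(\gamma',r,q))$. The answers that are due form the set
\begin{equation}\label{eq:closedue}
\textstyle\bigsqcup U_{d-1}(\alpha')\otimes S_d(\alpha',\alpha'',\gamma',\init,r),
\end{equation}
taken over all $\alpha',\alpha'',\gamma',r$ such that $\app_{\gamma',r}(\alpha')$ is definite and $\alpha''$ is not.

Finally, the answers due at $\mathsf{end}$ form the set
\begin{equation}\label{eq:end}
\textstyle\bigsqcup S_0(\alpha_0,\alpha,\$,\init,p),
\end{equation}
taken over all $p$ and all non-definite $\alpha$ that contain $(\init,0,1)$. Each of these unions is disjoint because an assignment determines the indices of its summand.

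\begin{proof}[Proof of Theorem~\ref{thm:time}(a)]
We use the enumerable compact sets of Mu\~noz and Riveros~\cite{MR22}. This persistent structure represents nonempty sets of words. In constant time it creates a set consisting of one letter or of the empty word, the union of two disjoint sets, or the unambiguous concatenation of two sets. Every set so built can be enumerated with output-linear delay and no preprocessing. Write assignments as words sorted by position, use null for empty sets, and keep the sets $S_j(\tau)$ and $U_j(\alpha)$ on a stack indexed by $j$. At any level only $2^{|\Var|}$ marked labels occur, so evaluating \eqref{eq:M}--\eqref{eq:end} at the top of the stack takes $2^{O(|Q|+|\Var|)}$ steps.
\end{proof}

\section{Arbitrary queries in optimal space}\label{sec:main}

From now until Section~\ref{sec:lower} the query is fixed. We evaluate the same recurrences, but we keep only the sets that can still contribute to an output. We do not know in advance which sets will survive. We therefore store a separate object for each of the constantly many possibilities, and each such object will be a tree.

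\subsection{Data structures}

\paragraph{Terms}
A \emph{term} is a full binary tree with labels from a fixed finite set, whose leaves also carry positions in $[1,n]$. If these positions are $p_1,\dots,p_k$ from left to right, the term has \emph{size} $k$ and \emph{variation} $\sum_j|p_{j+1}-p_j|$. We also fix a \emph{walk}: a finite automaton that, depending on its state and on the current label, stops or moves to a child in a new state. It always stops at a leaf. Terms support the following operations, which leave their arguments intact:
\begin{itemize}
\item {\bf Leaf} creates a one-node term;
\item {\bf Join} puts a new root with a given label above two terms;
\item {\bf Split} returns the two subterms below the root;
\item {\bf Read} returns the root label, the size, and the first and last position;
\item {\bf Jump} runs the walk from the root in a given state, and returns the subterm and the state where it stops.
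\end{itemize}
Changing the root label takes $O(1)$ of these operations. We prove the next lemma in Section~\ref{sec:terms}.

\begin{lemma}\label{lem:terms}
Suppose that an algorithm performs $O(1)$ leaf and join operations per tag, and that between tags it keeps $O(1)$ terms of total variation $O(n)$. Then all five operations can be implemented in worst-case constant time so that, whenever the kept terms have total size $k$, they occupy $O(\log n+k\log(2+n/k))$ bits of reachable memory. For $k=0$ the second summand is read as $0$.
\end{lemma}

\paragraph{Representations}
Fix a finite set $X$ of \emph{indices} that contains all types, views, pairs of views, and marks. A \emph{family} $\mathbf A$ maps indices to sets of assignments. Its \emph{support} is the set of nodes that occur in these assignments. The restriction $\mathbf A|_R$ is empty outside $R\subseteq X$ and equals $\mathbf A$ on $R$. We regard $S_j$, $M_j$, $U_j$, $N$, and single sets as families.

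To describe a family by a term, we let the label of each node $u$ assign to every $x\in X$ a set $\lambda_u(x)$ of \emph{alternatives}. We define $\sem{u,x}$ as the union of the sets denoted by these alternatives.
\begin{itemize}
\item At a leaf with position $v$, an alternative is a nonempty mark $m$. It denotes $\{\{(v,m)\}\}$.
\item At a node with children $u_1,u_2$, an alternative is $(x_1,x_2)$, $(x_1,\bullet)$, or $(\bullet,x_2)$, with $x_1,x_2\in X$. It denotes $\sem{u_1,x_1}\otimes\sem{u_2,x_2}$, $\sem{u_1,x_1}$, or $\sem{u_2,x_2}$, respectively.
\end{itemize}
We require that the alternatives in each $\lambda_u(x)$ denote nonempty, pairwise disjoint sets. A \emph{representation} of $\mathbf A$ consists of the set $E=\{x\mid\emptyset\in\mathbf A(x)\}$ and of a term whose leaves list the support in strictly increasing order and whose root $u$ satisfies $\sem{u,x}=\mathbf A(x)\setminus\{\emptyset\}$ for all $x$. If the support is empty, the term is replaced by $\nil$.

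\begin{lemma}\label{lem:compose}
Let $\mathbf C(z)=\bigsqcup_{(x,y)\in\rho(z)}\mathbf A(x)\otimes\mathbf B(y)$ for all $z$, where the support of $\mathbf A$ precedes that of $\mathbf B$. Let $R_1$ and $R_2$ be the sets of \emph{used} indices $x$ and $y$, meaning those that occur in a nonempty product. From representations of $\mathbf A|_{R_1}$ and $\mathbf B|_{R_2}$ we obtain one of $\mathbf C$ in constant time, by at most one join or change of root label.
\end{lemma}

\begin{proof}
The support of $\mathbf C$ is the union of the supports of $\mathbf A|_{R_1}$ and $\mathbf B|_{R_2}$. Split each nonempty product into four parts, according to which of its two factors contribute the empty assignment. The part where both do determines the new set $E$. The other three parts, when nonempty, are denoted by $(x,y)$, $(x,\bullet)$, and $(\bullet,y)$. Their emptiness can be read off the root labels and the sets $E$. If neither term is $\nil$, join the terms under a root that lists these alternatives for $z$. If exactly one is $\nil$, say the second, then $\mathbf C(z)\setminus\{\emptyset\}$ is a disjoint union of sets $\sem{u,x}$ at the root $u$ of the first. Relabel $u$ by assigning to $z$ the union of the corresponding sets $\lambda_u(x)$. If both are $\nil$, so is the result.
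\end{proof}

Unions without products are covered by taking $\mathbf B(y)=\{\emptyset\}$. The next proof adapts the jumps over sets of gates of Amarilli et al.~\cite{ABMN19}.

\begin{lemma}\label{lem:enum}
For a suitable walk, any set $\mathbf A(x)$ can be enumerated from a representation of $\mathbf A$ with output-linear delay, using only split, read, and jump. If the support has size $k$, then $O(1+|\mu|\log(k+2))$ scratch registers are in use while $\mu$ is printed.
\end{lemma}

\begin{proof}
Print $\emptyset$ if $x\in E$. It remains to enumerate a nonempty set $\sem{u,x}$.

Put $I_u=\{x\}$. Going down from $u$, let $\Lambda_v=\bigcup_{y\in I_v}\lambda_v(y)$, and for the children of $v$ put $I_{v_1}=\{y\mid(y,\bullet)\in\Lambda_v\}$ and $I_{v_2}=\{y\mid(\bullet,y)\in\Lambda_v\}$. A \emph{terminal} of $(u,x)$ is a node $v$ together with an alternative in $\Lambda_v$ that does not contain $\bullet$. Unfolding the disjoint unions shows that the sets denoted by the terminals partition $\sem{u,x}$.

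We first list the terminals with constant delay. The nodes with $I_v\ne\emptyset$ form a tree rooted at $u$. Call such a node a \emph{tip} if it has no child in this tree, a \emph{fork} if it has two, and \emph{productive} if it has a terminal. Every tip is productive, and a productive node has $O(1)$ terminals. The walk keeps $I_v$ in its state and has two modes. In the first, it descends to the leftmost tip. In the second, it descends until it meets a fork or a productive node.

Report the leftmost tip below $u$. Then visit in depth-first order the forks and the productive nodes other than tips, using jumps of the second mode to find the at most two successors of each. Successors that are tips are not put on the search stack. Report a visited node if it is productive. If it is a fork, also report the leftmost tip below its right child. Every productive node is reported exactly once, and every visit takes constant time and reports something. If we always visit the successor of smaller size first, the search stack has $O(\log(k+2))$ entries.

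A \emph{derivation} of $(u,x)$ consists of a terminal and, if this terminal is $(x_1,x_2)$ at $v$, of derivations of $(v_1,x_1)$ and $(v_2,x_2)$. Derivations correspond bijectively to the elements $\mu$ of $\sem{u,x}$, and the derivation of $\mu$ has $2|\mu|-1$ terminals. We list derivations lexicographically, reading their terminals in preorder. Each terminal of the current derivation has its own iterator as above, which runs one element ahead. While printing $\mu$, we find the last iterator that is not exhausted. If there is none, we stop after $\mu$. Otherwise we advance it, keep the earlier iterators, and complete the derivation with fresh ones. This never fails, since alternatives denote nonempty sets, and it takes time linear in the new derivation.
\end{proof}

\paragraph{Liveness}
The \emph{pattern} of level $j$ is the set of types $\tau$ with $S_j(\tau)\ne\emptyset$. By \eqref{eq:M} it determines which entries of $M_j$ and $U_j$ are nonempty. Hence it determines the map
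\[
\pre_j(Y)=\{\alpha\mid M_j(\alpha,\alpha')\ne\emptyset\text{ for some }\alpha'\in Y\}\qquad(Y\subseteq V),
\]
which preserves unions. Let $L_d$ be the set of pending views $\alpha$ with $U_d(\alpha)\neq\emptyset$, and let $L_{j-1}=\pre_j(L_j)$. A \emph{selection} at level $j$ is a subset $R$ of the pattern. It is \emph{live} if $\out(R)\subseteq L_j$.

\begin{lemma}\label{lem:live}
\begin{enumerate}
\item[(a)] An assignment on $s_0\cdots s_j$ extends to a pending assignment on $w$ iff its view is in $L_j$. If $R$ is live, the support of $S_j|_R$ consists of candidates.
\item[(b)] Let $t$ be a tag. If $\mu$ is pending for $wt$ or due after $wt$, its restriction to $w$ is pending for $w$. An answer due at $\mathsf{end}$ is pending for the whole input.
\item[(c)] While $s_0,\dots,s_j$ remain unchanged, $L_j$ can only shrink.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim of (a) follows from \eqref{eq:M} by downward induction on $j$. If $S_j(\alpha,\alpha',\gamma,q,p)$ is nonempty, then so is $U_{j-1}(\alpha)$, so each element of the former is part of an element of $U_j(\alpha')$. This gives the second claim. For (b), in each case $\mu$ is the restriction of an answer, in some forest agreeing with $w$, that is not definite for $w$. Here we use that an assignment definite for $w$ is definite for $wt$. Every view in $L_j$ is the view of some assignment on $s_0\cdots s_j$, so (c) follows from (a) and (b).
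\end{proof}

\paragraph{The archive}
The levels below the top are kept in an \emph{archive}. It stores levels $0,\dots,h$ and the set $L_h$, which determines $L_0,\dots,L_{h-1}$. Its operations are:
\begin{itemize}
\item {\bf Push} adds level $h+1$. It receives the pattern, a set $L_{h+1}$ (with $\pre_{h+1}(L_{h+1})=L_h$ if $h\ge0$), and a representation of $S_{h+1}|_R$ for every live selection $R$.
\item {\bf Prune} replaces $L_h$ by a subset. It does nothing on an empty archive.
\item {\bf Pop} removes level $h$. It returns the pattern and a representation of $S_h|_R$ for every selection $R$ that is still live.
\item {\bf Product} receives $Y\subseteq L_h$ and returns a representation of $U_h|_Y$.
\end{itemize}
We prove the next lemma in Section~\ref{sec:archive}.

\begin{lemma}\label{lem:archive}
Each archive operation can be implemented in constant time with $O(1)$ operations on terms. The archive consists of $O(\log n+h)$ bits and $O(1)$ terms of total variation $O(n)$. Only candidates occur in these terms, each in $O(1)$ leaves.
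\end{lemma}

\subsection{Algorithm}

Between tags, the archive holds levels $0,\dots,d-1$. Outside it we keep the pattern of level $d$ and a representation of $S_d|_R$ for every live selection $R$. Initially the archive is empty, all terms are $\nil$, and we print $\emptyset$ if $\alpha_0$ is definite. New patterns and sets of used indices are computed from the patterns of the two top levels, by evaluating the recurrences over the Booleans.

On an opening tag:
\begin{itemize}
\item push level $d$;
\item build the set \eqref{eq:opendue} by Lemma~\ref{lem:compose}, from a product and at most one new leaf;
\item compute the new pattern and $L_{d+1}$, and represent $S_{d+1}|_R$ for each live $R$ by a leaf or by $\nil$, following \eqref{eq:open};
\item prune the archive to $\pre_{d+1}(L_{d+1})$.
\end{itemize}

On a closing tag:
\begin{itemize}
\item build the set \eqref{eq:closedue} by Lemma~\ref{lem:compose}, from a product and a stored $S_d|_R$;
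\item pop level $d-1$;
\item compute its new pattern and the new $L_{d-1}$, and build a representation for each new live selection by \eqref{eq:close} and Lemma~\ref{lem:compose};
\item drop the old representations of levels $d-1$ and $d$, and prune the archive to the new set $\pre_{d-1}(L_{d-1})$.
\end{itemize}

On $\mathsf{end}$ we build the set \eqref{eq:end}. In each case the enumeration phase prints the set of due answers by Lemma~\ref{lem:enum} and then drops it.

\begin{proof}[Proof of Theorem~\ref{thm:main}, except for the claim on peak memory]
We check that the representations required by Lemma~\ref{lem:compose} are available. Let $w$ be the prefix before the step. An element of a product in \eqref{eq:opendue}, \eqref{eq:closedue}, or \eqref{eq:end} is due. An element of a product in \eqref{eq:close}, for a type in a new live selection, is part of an assignment pending for $w\rangle$. In all cases Lemma~\ref{lem:live}(b) gives an assignment pending for $w$. By Lemma~\ref{lem:live}(a), its view at the end of each level $j$ lies in the set $L_j$ for $w$. Hence the used indices of $U_j$ form a subset of $L_j$, and those of $S_j$ form a live selection. The prunes are legal by Lemma~\ref{lem:live}(c). So the algorithm prints exactly the answers that are due.

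Each update takes constant time and $O(1)$ operations on terms. After a prefix with $c$ candidates and depth $d$, we keep $O(\log n+d)$ bits and $O(1)$ terms. The terms outside the archive are sorted and contain only candidates, by Lemma~\ref{lem:live}(a). Together with Lemma~\ref{lem:archive}, this gives total size $O(c)$ and total variation $O(n)$. The function $k\log(2+n/k)$ is increasing, so by Lemma~\ref{lem:terms} the terms occupy $O(\log n+c\log(2+n/c))$ bits. Finally, $c\le n/2$ implies $c\log(2+n/c)\le2c\log(n/c)\le2\log\binom nc$.
\end{proof}

\section{Archive implementation}\label{sec:archive}

\subsection{Intuition}

A prune may kill objects at all levels at once. As in the multistack of~\cite{GMMP26}, we group objects with the same fate into a bucket, which can be dropped in one step. The new difficulty is the product, which involves all levels. Storing $U_j|_Y$ for every level $j$ would cost a register per level even with perfect sharing. Instead we cut the levels into constantly many blocks and store the matrix product over each block. We merge two blocks only when this requires no copying of terms. A push then only joins terms that have the same fate, and a pop undoes the joins.

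\subsection{Formal definition}

\paragraph{Blocks}
For $j\le h$, let $\pi_j=\pre_{j+1}\circ\dots\circ\pre_h$, so that $\pi_h$ is the identity and $L_j=\pi_j(L_h)$. Let $\mathcal G_j=\{\pi_j(Z)\mid Z\subseteq V\}$. This collection is closed under union, and $\pre_j$ maps $\mathcal G_j$ onto $\mathcal G_{j-1}$. Thus $|\mathcal G_j|$ is nondecreasing in $j$. A \emph{block} is a maximal interval of levels on which $|\mathcal G_j|$ is constant. There are at most $2^{|V|}$ blocks. We store the list of the maps $\pi_b$ for the blocks $[a,b]$. The numbers $a,b$ need not be stored.

Levels $j-1$ and $j$ lie in the same block iff $\pre_j$ is injective on $\mathcal G_j$. A push replaces $\pi_j$ by $\pi_j\circ\pre_{h+1}$, and hence $\mathcal G_j$ by a subset. Therefore a push never splits a block.

\paragraph{Pieces}
For $a\le b$ and $Y\subseteq V$, let $P(a,b,Y)=(M_a\cdots M_b)|_{V\times Y}$. For $a\le j<b$ we have
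\begin{equation}\label{eq:piece}
P(a,b,Y)=P(a,j,Y')\cdot P(j+1,b,Y),\qquad Y'=\pre_{j+1}(\cdots\pre_b(Y)\cdots).
\end{equation}
Indeed, $Y'$ is the set of nonempty rows of the second factor. Each $\alpha\in Y'$ has $U_j(\alpha)\ne\emptyset$, so $Y'$ is also the set of nonempty columns of the first factor. Thus all nonempty entries of both factors are used, and Lemma~\ref{lem:compose} applies directly to their representations. The \emph{pieces} of a block $[a,b]$ are representations of $P(a,b,Y)$, one for each $Y\in\mathcal G_b$.

\paragraph{Colors}
An \emph{item} is a representation of some $P(a,b,Y)$, with \emph{key} $(b,Y)$, or of some $S_j|_R$, with key $(j,\out(R))$. An item with key $(j,Y)$ is \emph{live} if $Y\subseteq L_j$. Its \emph{color} is
\[
\kappa=\{Z\subseteq V\mid Y\subseteq\pi_j(Z)\}.
\]
So an item is live iff $L_h\in\kappa$, in which case we call $\kappa$ live too. There are constantly many colors. A push changes $\kappa$ into $\{Z\mid\pre_{h+1}(Z)\in\kappa\}$, whatever the item.

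\paragraph{Contents}
The archive holds the live pieces of its blocks. The other items that it needs are \emph{parked}. For each live color it holds a \emph{bucket}: a term, possibly $\nil$, formed by joining under a dummy label the terms of the parked items of that color. It also holds a stack, the \emph{log}, with one entry per level.

\paragraph{Operations}
\emph{Prune} drops the pieces and buckets whose color does not contain the new $L_h$. \emph{Product} multiplies the pieces $P(a,b,\pi_b(Y))$ of all blocks by \eqref{eq:piece} and reindexes row $\alpha_0$. These pieces are live because $Y\subseteq L_h$. \emph{Push} proceeds as follows.
\begin{enumerate}
\item Add $[h+1,h+1]$ as a provisional block. For each $Y\subseteq L_{h+1}$, build its piece from one of the given representations, by \eqref{eq:M} and Lemma~\ref{lem:compose}. Update the stored maps and the colors.
\item Park the given representations of $S_{h+1}|_R$, and every piece $P(a,b,Y)$ with $Y$ outside the new $\mathcal G_b$. That is, for each color, join the non-$\nil$ terms of these items and of the old buckets that now have this color.
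\item For each new block $[a,b]$ and each $Y\subseteq L_b$ in the new $\mathcal G_b$, build $P(a,b,Y)$ by \eqref{eq:piece} from the pieces of the old or provisional blocks inside $[a,b]$. The result replaces its factors.
\item Write to the log the new pattern, the old list of maps, and a description of steps 2 and 3: which objects were combined in which order, which of them were $\nil$, their sets $E$, and all overwritten root labels.
\end{enumerate}
An object is named in the log by its color, its selection, or its set $Y$ and the rank of its block. So a log entry has $O(1)$ bits, and we pack $\Theta(\log n)$ entries into each register. \emph{Pop} removes the top log entry, restores the list of maps, and reverses steps 3 and 2, by splits and relabelings, on the pieces and buckets that are still present. It drops the provisional pieces and returns the recovered representations of $S_h|_R$.

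\subsection{Proof of correctness}

\begin{lemma}\label{lem:merge}
In step 3, all factors of a piece have the same color as that piece. Every live piece that was not parked in step 2 is a factor of exactly one new piece.
\end{lemma}

\begin{proof}
All maps below are those after the push. Let $j$ be the last level of an old or provisional block inside $[a,b]$, and let $g=\pre_{j+1}\circ\dots\circ\pre_b$. The factor of $P(a,b,Y)$ from that block has key $(j,g(Y))$. Since $j$ and $b$ lie in one block, $g$ is a bijection from $\mathcal G_b$ to $\mathcal G_j$. It preserves unions, and $\mathcal G_b$ is closed under union. Hence for every $Z\subseteq V$,
\[
Y\cup\pi_b(Z)=\pi_b(Z)\iff g(Y)\cup\pi_j(Z)=\pi_j(Z).
\]
So the colors agree. In particular, $g$ restricts to a bijection between the live keys.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:archive}]
Each operation handles $O(1)$ objects. By Lemma~\ref{lem:merge}, the factors needed in step 3 are live and hence present, and steps 2 and 3 only combine objects of the same color.

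We claim that a pop recovers exactly those objects that existed after step 1 of the matching push and are still live. By induction, the pushes and pops in between cancel, except that dead objects have been dropped. So just before the pop we hold exactly those pieces and buckets produced by the matching push that are still live. Each input of steps 2 and 3 went into exactly one such object, of its own color. It is therefore recovered iff it is live. The sets $L_j$ of archived levels only shrink, so everything live at the pop was live, and thus present, at the push. This proves that the operations meet their specification.

Every leaf in the archive belongs to a live item. The support of a live item consists of candidates: for $S_j|_R$ this is Lemma~\ref{lem:live}(a), and the same argument applies to $P(a,b,Y)$. By the claim, the current terms arise from the pushes of levels $0,\dots,h$ and from dropping whole terms. The push of level $j$ introduces $O(1)$ terms, each with strictly increasing positions in $s_j$. Steps 2 and 3 never copy a term, by Lemma~\ref{lem:merge}. So each node occurs in $O(1)$ leaves.

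For the variation, fix a position $t$ in a segment $s_j$ with $j\le h$, and call a leaf \emph{early} if its position is at most $t$. After step 1 of the push of level $j$ there are $O(1)$ terms. In each of them the early leaves are consecutive, since the old terms have only early leaves and the new terms are sorted. Afterwards no early leaves are added, and sequences of leaves are only concatenated or dropped. So the early leaves form $O(1)$ runs in the current terms, and $O(1)$ pairs of consecutive leaves have exactly one early member. The total variation is the sum of these numbers over all $t$, which is $O(n)$.
\end{proof}

\section{Term implementation}\label{sec:terms}

\subsection{Intuition}

We replace positions by differences of consecutive positions and cut each term into fragments described by $O(\log n)$ bits, as in tree covering~\cite{FM14}. Such fragments are usually navigated with a lookup table of size $n^{\Omega(1)}$, which we cannot afford when there are few candidates. We therefore store fragments as ordinary pointer structures, and use a table only to share equal fragments when they are built. This is hash-consing~\cite{Goto74}. Reading never needs the table, so we can drop it whenever the terms become small.

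\subsection{Formal definition}

\paragraph{Shapes}
Let $\first(T)$ and $\last(T)$ be the positions of the leftmost and rightmost leaf of $T$. The \emph{gap} of an inner node with subterms $T_1,T_2$ is $\first(T_2)-\last(T_1)$. The gaps of a term are exactly the differences of its consecutive leaves. A \emph{shape} is a labeled binary tree without positions, with a gap at each inner node, in which some leaves may be \emph{holes}~$\square$. Its \emph{code} lists the nodes in preorder, with $O(1)$ bits for the kind and label of each node and a self-delimiting string of $O(\log(2+|g|))$ bits for each gap $g$. The code determines the shape. Choose $\theta=\Theta(\log n)$, at least the code length of a single leaf, such that $D=2^{\theta+1}=O(\sqrt n)$.

We define the shape of a term bottom-up. The shape of a leaf is its label. The \emph{crown} of an inner node consists of its label and gap, placed above the shapes of its two subterms. If the crown has at most one hole and a code of at most $\theta$ bits, it is the shape of the subterm at this node. Otherwise the node is \emph{major}, and the shape of its subterm is $\square$. Thus the shape of a term has at most one hole, which stands for a major node.

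\paragraph{Handles, cells, and records}
A term $T$ is passed around as a \emph{handle}. It consists of $\first(T)$, $\last(T)$, a pointer to a \emph{record} for the shape of $T$, and, if there is a hole, a pointer to a \emph{cell} for the corresponding major node.

A cell stores the label of its node, the size of its subterm, the handles of the two children, and the result of the jump for each state of the walk.

A record stores the code, the root label, the number of ordinary leaves, and whether there is a hole. It also stores a \emph{link} to each child. For each state of the walk, it stores a link to the node where the walk stops or reaches the hole, with the state at that node. A link to a node $v$ consists of a pointer to a record for the subshape at $v$ and of two expressions of the form $\first(T)+z$ or $\last(T)+z$, with $z\in\mathbb Z$. They give the first and last position of the subterm at $v$, for every term $T$ of this shape. In cells and records, a walk that does not move is stored as a flag, so all pointers lead to older objects.

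\paragraph{Operations}
Following a link turns a handle into the handle of a subterm, keeping the cell pointer iff the subshape has a hole. \emph{Read} and \emph{split} use only the record and the cell of the handle. \emph{Jump} follows one link and, if it reaches the hole, returns the result stored in the cell. \emph{Leaf} creates a record for a one-node shape.

\emph{Join} computes the code of the crown, which fits in $O(1)$ registers. If the new node is major, it creates a cell, obtaining each jump from one step of the walk and a jump in a child. Otherwise it creates a record. For the links to the children, we express $\last(T_1)$ and $\first(T_2)$ relative to $\last(T)$ if the hole is on the left, and relative to $\first(T)$ otherwise. The offsets are found by subtraction. Up to sign they are sums of gaps of the shape, so they are valid for every term of this shape. Each jump link is the composition of a child link with a jump link of that child.

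\paragraph{The dictionary}
The dictionary is an array of $D$ pointers, indexed by codes of at most $\theta$ bits. It is \emph{ready} once all its entries have been cleared. While it is ready, we look up the code before creating a record. We reuse the record found there, and if there is none we enter the new one. After each tag we compute the total size $k$ of the kept terms. If $k<D$, we drop the dictionary by resetting its counter of cleared entries. If $k\ge D$ and the dictionary is not ready, we clear one more entry.

\subsection{Proof of correctness}

\begin{proof}[Proof of Lemma~\ref{lem:terms}]
All operations take constant time. Reusing a record is sound because its links are valid for every term of its shape. Cells and records have $O(1)$ registers each, so it remains to count them.

There is at most one reachable cell for each major node of a kept term, as stored jumps lead only to objects that are also reachable through the children. By concavity of the logarithm, the codes of all nodes of the kept terms have total length $\ell=O(k\log(2+n/k))$. The crowns of major nodes are disjoint apart from their holes, of which each has at most two. So $O(\ell/\theta)$ of these crowns have a code longer than $\theta$. Every other major node has two holes in its crown, and so has two children in the forest formed by the major nodes. The leaves of this forest have no holes in their crowns, and therefore have long codes. Hence there are $O(\ell/\theta)$ major nodes, and their cells occupy $O(\ell)$ bits.

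If $k<D$, there is no dictionary. At most one record is then reachable for each node of a kept term, which gives $O(k+1)$ records. If $k\ge D$, consider the last moment between tags at which the total size was below $D$. Then $O(D)$ records were reachable. During the next $D$ tags, $O(D)$ records were created. After those the dictionary was ready, and at most one record was created per code. In both cases the records and the dictionary take $O(1+\min(k,\sqrt n))$ registers. We conclude with
\begin{equation}\label{eq:min}
\min(k,\sqrt n)\cdot\log n\le2k\log(2+n/k),
\end{equation}
which is immediate for $k\le\sqrt n$ and follows by monotonicity for larger $k$.
\end{proof}

\begin{proof}[Proof of the claim on peak memory in Theorem~\ref{thm:main}]
Suppose that all free variables are first-order, so that answers have bounded size. By Lemma~\ref{lem:live}(b), a set of due answers has support of size at most $c+1$, where $c$ counts the candidates of the previous prefix. Its enumeration uses $O(\log(c+2))=O(1+\min(c,\sqrt n))$ scratch registers, which is within the bound by \eqref{eq:min}. An update creates only $O(1)$ objects.

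We make one change: once the total size reaches $D$, we finish clearing the dictionary at one entry per tag and never drop it. From then on, the records and the dictionary take $O(D)$ registers. By \eqref{eq:min}, this is within the bound for the prefix at which size $D$ was reached.

Pad cells, records, and the nodes of the iterators to a common size, and manage them by lazy reference counting~\cite{Wei63}. An object whose count falls to zero is put on a free list, and its outgoing pointers are released only when it is reused. This costs constant time per operation. Fresh memory is taken only when the free list is empty. At that moment all allocated objects have positive counts, and since the pointer structure is acyclic, they are all reachable. So the heap never outgrows the peak of the reachable memory. Interleaving the heap, the log, and the dictionary in one address space gives the claim.
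\end{proof}

\section{Lower bounds}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
Let $\Sigma=\{a,0,1,\#\}$. The query selects $x$ if $x$ is labeled $a$ and some node is labeled $\#$, or if $x$ is labeled $\#$ and its parent is labeled $1$. Let $\ell=n/2-2d-1$, so that $\ell\ge n/5$. Consider the prefixes that consist of $\ell$ one-node trees, $c$ of them labeled $a$ and the others $0$, followed by $y_1\langle\cdots y_d\langle$ with $y_j\in\{0,1\}$. There are $2^d\binom\ell c$ such prefixes, each with depth $d$ and exactly $c$ candidates.

The suffix $(\#\langle\,\rangle\,\rangle)^d\,\#\langle\,\rangle$ completes each of them to an input of length $n$, and the answers of this input determine the prefix. Nothing can be printed before the suffix, because replacing $\#$ by $0$ gives an input without answers. So the prefixes lead to pairwise different configurations. A configuration is described by the addresses and contents of its reachable registers, so one of them occupies $\Omega(d+\log\binom\ell c)$ bits. Since $n/c\ge10$,
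\[
\log\binom\ell c\ge c\log\frac{n}{5c}=\Omega\Big(c\log\frac{en}{c}\Big)=\Omega\Big(\log\binom nc\Big),
\]
and $\log\binom nc\ge\log n$ because $c\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}(b)]
In the orthogonal vectors problem we are given sets $A_1,\dots,A_K,B_1,\dots,B_K\subseteq[1,r]$ and ask whether some $A_i$ and $B_j$ are disjoint. SETH implies that for every $\eta>0$ there is a constant $C$ such that the problem with $r=C\log K$ cannot be solved in time $O(K^{2-\eta})$~\cite{IPZ01,Wil05}. We may assume that all $A_i$ are nonempty, and that $\epsilon<1$.

Use the labels $a$, $b$, and $\mathsf{has}_t,\mathsf{ban}_t,\mathsf{pick}_t$ for $t\in[1,r]$. The query selects a root $x$ labeled $a$ unless, for some $t$, all of the following hold:
\begin{itemize}
\item the last root is labeled $\mathsf{pick}_t$;
\item no root to the right of $x$ is labeled $\mathsf{ban}_t$;
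\item to the right of $x$, a root labeled $\mathsf{has}_t$ occurs before any root labeled $b$.
\end{itemize}
An automaton reads the roots from right to left, so it learns $t$ first. Besides $t$, it needs $O(1)$ bits for the other two conditions, the verdict, and the check that exactly one node is marked and that this node is a root. Hence $|Q|=O(r)$.

Run the supposed algorithm. For each $i$, feed it one-node trees labeled $a$, then $\mathsf{has}_t$ for all $t\in A_i$, then $b$. No answer is definite yet. Now fix $j$ and feed it one-node trees labeled $\mathsf{ban}_t$ for all $t\notin B_j$. If $t\in A_i\cap B_j$, the continuation $\mathsf{pick}_t\langle\,\rangle$ makes the $i$-th $a$-node a nonanswer. If $A_i\cap B_j=\emptyset$, no continuation does. So the algorithm prints something during this part iff $B_j$ is disjoint from some $A_i$. We stop at the first output. If there is none, we undo the memory writes of this part and turn to the next $j$.

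All streams have length $O(Kr)$, and we simulate $O(Kr)$ updates and delays. For $r=C\log K$ each takes time $K^{1-\epsilon+o(1)}$. The total is $K^{2-\epsilon+o(1)}$ for every $C$, which contradicts SETH.
\end{proof}

\section{Related work}\label{sec:related}

Gauwin, Niehren, and Tison~\cite{GNT09} gave earliest algorithms for queries of any fixed arity defined by deterministic nested word automata. Al Serhali and Niehren~\cite{AN23} did so for unary queries defined by stepwise hedge automata. In both cases the time per tag grows with the number of undecided answers.

The closest work is that of Gienieczko, Mu\~noz, Murlak, and Paperman~\cite{GMMP26}, from which we take the problem, the model, and the idea of colored buckets with a log. Their buckets hold individual nodes. Ours hold representations of families, and we need blocks to multiply these across levels. Blocks are in the spirit of Colcombet's deterministic factorizations~\cite{Col07} and of the elimination of bounded copying from streaming string transducers~\cite{AFT12}.

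Enumeration of MSO queries on stored trees goes back to Bagan~\cite{Bag06}, and our representations are a form of the circuits of Amarilli et al.~\cite{ABJM17,ABMN19}. Mu\~noz and Riveros~\cite{MR22} obtained constant update time and output-linear delay for all MSO queries on streams, without the earliest guarantee. They point out that their algorithm extends to producing outputs at unbalanced prefixes, and Section~\ref{sec:warmup} is essentially their method applied to views. Their memory bound is linear in the depth and in the number of positions that can occur in an output. It counts nodes of a pointer structure, each of which takes $\Theta(\log n)$ bits. They also prove lower bounds of $\Omega(1)$ bits per level and per such position, in the line of Bar-Yossef, Fontoura, and Josifovski~\cite{BFJ05}. Theorem~\ref{thm:space} is a counting argument of the same kind, and our contribution is the algorithm that matches it.

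\section{Conclusions}\label{sec:concl}

Every MSO query admits earliest answering with constant update time and output-linear delay, in space that is optimal as a function of the stream length, the depth, and the number of candidates. We leave three questions open.

First, the constants in Theorem~\ref{thm:main} are a tower of exponentials of fixed height in $|Q|$. We do not know whether its space bound can be combined with the update time of Theorem~\ref{thm:time}(a).

Second, our bound is optimal in the worst case over queries, but particular queries need less, for instance when their candidates always form an interval. An algorithm that is optimal for each individual query, as asked for in~\cite{MR22}, would have to detect and exploit such structure.

Finally, with free set variables the enumeration of an answer $\mu$ temporarily uses $O(1+|\mu|\log(c+2))$ scratch registers. Instantaneous space does not count them, but peak memory does. It would be interesting to compress this scratch space as well.

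\end{document}
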